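\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,url,enumerate}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[]{Remark}

\title{Small sums of roots of unity of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k,N)$ be the least modulus of a nonzero sum of $k$ roots of unity of order dividing~$N$. For fixed even $k$ and even $N\to\infty$, Myerson proved $f(k,N)\leq N^{-k/4+o(1)}$. For arbitrary $N$, and in particular for primes, the best known exponent grows only like $\log k$. We prove $f(k,N)=O(N^{-\alpha_k})$ for all $N$, where $\alpha_k=\sqrt{k}-O(k^{1/6})$. More generally, every complex number of modulus at most $k-1$ lies within $O(N^{-\alpha_k})$ of such a sum. The bound on $f(k,N)$ remains valid if the roots are required to be distinct. Whether an exponent linear in $k$ is possible for all $N$ remains open.
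\end{abstract}

\section{Introduction}
In 1986 Myerson~\cite{myerson} asked how small a nonzero sum of roots of unity can be. The question was taken up by Konyagin and Lev~\cite{konyaginlev} for exponential sums over sets of residues modulo a prime, and it was raised again by Tao~\cite{tao}. For a fixed number of terms, the known lower bounds that hold for every order are exponentially small in the order. Habegger~\cite{habegger} obtained polynomial lower bounds outside a sparse set of prime orders, and Cheng~\cite{cheng} recently bounded the number of exceptionally small symmetric five-term sums. This note concerns the opposite task of constructing small sums.

Let $\Sigma_k(N)$ be the set of all sums of $k\geq2$ $N$-th roots of unity, with repetitions allowed. We study the two quantities
\[
f(k,N)=\min\{|\sigma|\::\:\sigma\in\Sigma_k(N),\ \sigma\neq0\},\qquad
\rho(k,N)=\max_{|z|\leq k-1}\ \min_{\sigma\in\Sigma_k(N)}|z-\sigma|
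\]
for fixed $k$ and $N\to\infty$. The first is Myerson's function. The second measures how well arbitrary points are approximated, and an upper bound for it gives one for the first (Lem.~\ref{lem:frho}).

For large $k$, the existing upper bounds on $f(k,N)$ come from two sources. One is the pigeonhole principle: two sums of $k/2$ roots lie close together, and their difference is small. This gives Myerson's bound $f(k,N)\leq N^{-k/4+o(1)}$ for even $k$ and even $N$. The difference is a sum of $N$-th roots of unity only because $-1$ is one of them, so the argument does not apply to odd $N$. It also says nothing about $\rho(k,N)$.

The other source is multiplication. If $\zeta$ is an $N$-th root of unity close to $-1$, then $(1+\zeta)^a$ is a sum of $2^a$ roots and has modulus $O(N^{-a})$; compare~\cite{konyaginlev}. By combining this with powers of $1+\zeta+\zeta^2$ for $\zeta$ close to a primitive cube root of unity, Kalogirou~\cite{kalogirou} proved
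\begin{equation}\label{eq:known}
f(k,N)=O\bigl(N^{-\lfloor \log k/\log 6\rfloor}\bigr).
\end{equation}
As far as we know, no exponent growing faster than $\log k$ has been obtained for general $N$, and constructions of this type cannot give one (Thm.~\ref{thm:barrier}). For some small $k$, better bounds are known from perturbing vanishing sums. Examples are $f(5,N)=O(N^{-4/3})$, due to Barber~\cite{barber}, and $f(7,N)=O(N^{-3/2})$, from~\cite{kalogirou}.

We show that the exponent for general $N$ grows at least like a power of $k$. By Thm.~\ref{thm:main}, both $f(k,N)$ and $\rho(k,N)$ are
\[
O\bigl(N^{-\sqrt{k}+Ck^{1/6}}\bigr)
\]
with an absolute constant $C$. The explicit form in Thm.~\ref{thm:explicit} improves on~\eqref{eq:known} for every $k\geq47$. We apply the pigeonhole principle to the power sums of the exponents instead of the sums of roots. It produces a vector of power sums with many representations, and a whole box of a sublattice around this vector turns out to be represented as well. The coordinates of the box then serve as the digits of the number to be approximated. No subtraction of sums is needed.

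Several ingredients are classical. Counting vectors of power sums is the standard approach to the Prouhet--Tarry--Escott problem~\cite{wright}, and the passage from one vector to its neighbours follows Bogolyubov's method~\cite{bogolyubov}. The resulting Lem.~\ref{lem:box} is a weak relative of the solution of the Hilbert--Kamke problem~\cite{arkhipov}, in a form that needs no local solubility conditions. Vinogradov's methods have been applied to similar questions for other functions, notably to Waring's problem with nonintegral exponent~\cite{arkhipovzhitkov} and to sums of square roots modulo one (see Steinerberger~\cite{steinerberger}, and Iyer~\cite{iyer} for a stronger result by algebraic means).

Sect.~\ref{sect:consequences} treats sums of distinct roots and eigenvalues of discrete tori, and it records what is left open.

We write $e(t)=\exp(2\pi\mathrm{i}t)$ and $[H]=\{1,\dots,H\}$ for $H\in\mathbb{N}=\{1,2,\dots\}$. The distance from $t\in\mathbb{R}$ to the nearest integer is $\|t\|$. Implied constants, and the meaning of ``large~$N$'', may depend on $k$; in Lem.~\ref{lem:box} and Lem.~\ref{lem:block} they depend only on $R$. Constants in expressions such as $O(k^{1/6})$ are absolute. We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$.

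\section{Lower bounds}\label{sect:lowerbounds}
We begin with two elementary limitations. The first restricts the exponent that can hold for $\rho(k,N)$. The second restricts what the product construction can achieve.

\begin{thm}\label{thm:lower}
For all $k\geq2$ and $N\geq1$ we have $\rho(k,N)\geq (k-1)N^{-k/2}$.
\end{thm}
\begin{proof}
The set $\Sigma_k(N)$ has at most $N^k$ elements. The discs of radius $\rho(k,N)$ centred at these elements cover a disc of radius $k-1$. Now compare areas.
\end{proof}

The bound~\eqref{eq:known} is obtained from fixed polynomials with nonnegative integer coefficients that vanish to high order at a root of unity of order $2$ or $3$. Such polynomials need exponentially many terms. The following observation is well known; see~\cite{borweinmossinghoff} for zeros at $-1$.

\begin{thm}\label{thm:barrier}
Let $P\in\mathbb{Z}[X]$ satisfy $P(1)=k\geq1$. If $P$ has a zero of multiplicity $a$ at a root of unity of prime order $p$, then $k\geq p^a$.
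\end{thm}
\begin{proof}
The monic polynomial $(1+X+\dots+X^{p-1})^a$ divides $P$ in $\mathbb{Z}[X]$. Setting $X=1$ shows that $p^a$ divides $k$.
\end{proof}

The next lemma allows us to concentrate on $\rho(k,N)$, and it takes care of nonvanishing.

\begin{lem}\label{lem:frho}
If $2\rho(k,N)\leq k-1$, then $f(k,N)\leq3\rho(k,N)$.
\end{lem}
\begin{proof}
Write $\rho=\rho(k,N)$, which is positive by Thm.~\ref{thm:lower}. Some $\sigma\in\Sigma_k(N)$ satisfies $|\sigma-2\rho|\leq\rho$, and hence $\rho\leq|\sigma|\leq3\rho$.
\end{proof}

\section{Upper bounds}\label{sect:upperbounds}
We first find a large box of vectors of power sums. We then convert this box into a small disc that is covered very finely by sums of roots of unity. At most two such discs, together with a few further roots, give the main result.

We use two published results. Let $R\geq3$ and $T=R(R+1)/2$.
\begin{enumerate}[(A)]
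\item \emph{Vinogradov's mean value theorem above the critical exponent} (Bourgain, Demeter and Guth~\cite{bdg}; for this form see Wooley~\cite[Cor.~1.3]{wooley}). For every integer $t>T$ there is a constant $C(t,R)$ such that, for all $H\in\mathbb{N}$, the system
\[
x_1^j+\dots+x_t^j=y_1^j+\dots+y_t^j\qquad(j\in[R])
\]
has at most $C(t,R)H^{2t-T}$ solutions with all variables in $[H]$.
\item \emph{Weyl's inequality in inverse form} (see~\cite[Prop.~4.3]{greentao}). For every $\eta>0$ there is $Q=Q(\eta,R)\in\mathbb{N}$ with the following property. If $H\in\mathbb{N}$ and $\beta_0,\dots,\beta_R\in\mathbb{R}$ satisfy
\[
\Bigl|\sum_{x\in[H]}e(\beta_0+\beta_1x+\dots+\beta_Rx^R)\Bigr|>\eta H,
\]
then there is $a\in[Q]$ with $\|a\beta_j\|\leq QH^{-j}$ for all $j\in[R]$.
\end{enumerate}
In~\cite{greentao} the polynomial is expanded in binomial coefficients. Multiplying $a$ by $R!$ and enlarging $Q$ gives the form stated in~(B).

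\begin{lem}\label{lem:box}
Let $R\geq3$ and $s=R(R+1)+3$. There are $q\in\mathbb{N}$ and $c\in(0,1]$, depending only on $R$, such that the following holds. Let $H\in\mathbb{N}$, and for $\nu\in[s]$ let $\varepsilon_\nu\in\{1,-1\}$ and let $b_\nu$ be an integer with $0\leq b_\nu\leq2sH$. Define $p=(p_1,\dots,p_R):[H]^s\to\mathbb{Z}^R$ by
\[
p_j(x)=\sum_{\nu=1}^s\varepsilon_\nu(2x_\nu+b_\nu)^j.
\]
Then there is $v\in\mathbb{Z}^R$ such that $v+qh$ lies in the image of $p$ for every $h\in\mathbb{Z}^R$ with $|h_j|\leq cH^j$ for all $j\in[R]$.
\end{lem}
\begin{proof}
For $u\in\mathbb{Z}^R$ let $r(u)$ be the number of $x\in[H]^s$ with $p(x)=u$. Since $|p_j(x)|\leq s(3sH)^j$, the map $p$ takes at most $KH^T$ values, where $K$ depends only on $R$. By the pigeonhole principle there is $v\in\mathbb{Z}^R$ with
\begin{equation}\label{eq:popular}
r(v)\geq H^{s-T}/K.
\end{equation}
We show that $r(v+qh)$ is at least half as large.

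For $\alpha\in\mathbb{R}^R$ put
\[
F_\nu(\alpha)=\sum_{x\in[H]}e\Bigl(\varepsilon_\nu\sum_{j=1}^R\alpha_j(2x+b_\nu)^j\Bigr),
\qquad\text{so that}\qquad
r(u)=\int_{[0,1]^R}F_1\cdots F_s\,e(-\alpha\cdot u)\,d\alpha.
\]
We have $s-1=2t$ with $t=T+1$. The polynomials $(2x+b_\nu)^j$, $j\in[R]$, span the same space modulo constants as the monomials $x^j$, $j\in[R]$. Hence $\int|F_\nu|^{2t}\,d\alpha$ is the number of solutions of the system in~(A). With $C_1=C(t,R)$, H\"older's inequality gives
\[
\int_{[0,1]^R}|F_2\cdots F_s|\,d\alpha\leq C_1H^{s-1-T}.
\]
Consequently, for all $q\in\mathbb{N}$ and $h\in\mathbb{Z}^R$,
\begin{equation}\label{eq:shift}
|r(v+qh)-r(v)|\leq C_1H^{s-1-T}\,\sup_{\alpha}\,|F_1(\alpha)|\,|e(q\alpha\cdot h)-1|.
\end{equation}

Set $\eta=1/(4KC_1)$, take $Q$ from~(B), and put $q=2^RQ!$. We claim that, for suitable $c$ and all $h$ as in the statement, the supremum in~\eqref{eq:shift} is at most $2\eta H$. The required bound is clear for those $\alpha$ with $|F_1(\alpha)|\leq\eta H$. For any other $\alpha$, write
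\[
\sum_{j=1}^R\alpha_j(2x+b_1)^j=\sum_{l=0}^R\beta_lx^l.
\]
The sign $\varepsilon_1$ does not affect $|F_1(\alpha)|$, so~(B) yields $\|Q!\,\beta_l\|=O(H^{-l})$ for $l\in[R]$. Substituting $x=(y-b_1)/2$ and comparing coefficients, we obtain
\[
q\alpha_j=\sum_{l=j}^R2^{R-l}\binom{l}{j}(-b_1)^{l-j}\cdot Q!\,\beta_l\qquad(j\in[R]).
\]
The factor in front of $Q!\,\beta_l$ is an integer of size $O(H^{l-j})$. Thus $\|q\alpha_j\|\leq C_2H^{-j}$ for all $j\in[R]$, where $C_2>0$ depends only on $R$. With $c=\min\{1,\eta/(\pi RC_2)\}$ it follows that
\[
|e(q\alpha\cdot h)-1|\leq2\pi\sum_{j=1}^R|h_j|\,\|q\alpha_j\|\leq2\pi RC_2c\leq2\eta.
\]
Since $|F_1(\alpha)|\leq H$, the claim holds.

The right-hand side of~\eqref{eq:shift} is therefore at most $2\eta C_1H^{s-T}=H^{s-T}/(2K)$. By~\eqref{eq:popular} we get $r(v+qh)\geq r(v)/2>0$.
\end{proof}

We have no control over the position of $v$. In the next lemma this affects only the exact centre of the disc, which the remaining roots will compensate for.

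\begin{lem}\label{lem:block}
Let $R\geq3$, $1\leq J<R$ and $s=R(R+1)+3$, and put $\lambda=N^{-J/(J+2)}$. There is a constant $c'>0$, depending only on $R$, such that the following holds for large $N$. For every $N$-th root of unity $\omega$ and every odd integer $n$ with $|n|\leq s$ there is $w\in\mathbb{C}$ with the properties that
\begin{enumerate}[(i)]
\item $|w-n\omega|=O(\lambda)$;
\item for every $z$ with $|z-w|\leq c'\lambda^{J+1}$ there is $\sigma\in\Sigma_s(N)$ with $|z-\sigma|=O(\lambda^{R+1})$;
\item the $s$ terms of $\sigma$ in (ii) can be chosen distinct and of the form $\pm\omega e(\theta)$ with $\theta>0$ and $\theta=O(\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiplication by $\omega$ permutes the $N$-th roots of unity, so we may assume $\omega=1$. Take $q$ and $c$ from Lem.~\ref{lem:box} and set
\[
H=\left\lceil(R^2N^2/c)^{1/(J+2)}\right\rceil,\qquad\text{so that}\qquad H/N\asymp\lambda.
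\]
Let $b\in\{0,1\}$ have the same parity as $N$. For $\nu\in[s]$ put
\[
(\varepsilon_\nu,b_\nu)=
\begin{cases}
(1,\ 2(\nu-1)H)&\text{if }\nu\leq(s+n)/2,\\
(-1,\ 2(\nu-1)H+b)&\text{otherwise.}
\end{cases}
\]
Then $\sum_\nu\varepsilon_\nu=n$. For $x\in[H]^s$ write $y_\nu=2x_\nu+b_\nu$ and
\[
\sigma(x)=\sum_{\nu=1}^s\varepsilon_\nu\,e\Bigl(\frac{y_\nu}{2N}\Bigr).
\]
Every term of this sum is an $N$-th root of unity. Indeed, if $\varepsilon_\nu=1$ then $y_\nu$ is even, and if $\varepsilon_\nu=-1$ then the term equals $e((y_\nu+N)/(2N))$ with $y_\nu+N$ even. Moreover, $0<y_1<\dots<y_s\leq3sH$. Hence all sums $\sigma(x)$ satisfy~(iii) for large $N$.

By Taylor's theorem,
\[
\sigma(x)=n+\sum_{j=1}^R\frac{1}{j!}\Bigl(\frac{\pi\mathrm{i}}{N}\Bigr)^jp_j(x)+O(\lambda^{R+1}).
\]
With $v$ from Lem.~\ref{lem:box} we define
\[
w=n+\sum_{j=1}^R\frac{1}{j!}\Bigl(\frac{\pi\mathrm{i}}{N}\Bigr)^jv_j,\qquad
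u_j=\frac{q}{j!}\Bigl(\frac{\pi}{N}\Bigr)^j,\qquad U_j=cH^ju_j.
\]
As $v$ is a value of $p$, we have $v_j=O(H^j)$, which gives~(i). By Lem.~\ref{lem:box}, every number
\begin{equation}\label{eq:digits}
w+\sum_{j=1}^R\mathrm{i}^ju_jh_j\qquad(h_j\in\mathbb{Z},\ |h_j|\leq cH^j)
\end{equation}
lies within $O(\lambda^{R+1})$ of some $\sigma(x)$.

It remains to approximate $z$ by a number of the form~\eqref{eq:digits}. The even indices $j$ contribute to the real part and the odd indices to the imaginary part. For $J\leq j\leq R-2$ the choice of $H$ gives
\begin{equation}\label{eq:overlap}
\frac{U_{j+2}}{u_j}=\frac{\pi^2cH^{j+2}}{(j+1)(j+2)N^2}\geq1.
\end{equation}
Let $j\in\{J,J+1\}$, and let $\xi$ be real with $|\xi|\leq U_j$. Rounding $\xi/u_j$ towards zero gives an integer $g_j$ with $|g_j|\leq cH^j$ and $|\xi-u_jg_j|<u_j$. If $j+2\leq R$, then by~\eqref{eq:overlap} the remainder has modulus at most $U_{j+2}$, and we repeat the step with $j+2$ in place of $j$. The process ends at the index $R-1$ or $R$, and thus
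\[
\xi=u_jg_j+u_{j+2}g_{j+2}+\dots+O(N^{-(R-1)}).
\]
Since $H^{R+1}\geq H^{J+2}\geq N^2$, we have $N^{-(R-1)}\leq(H/N)^{R+1}=O(\lambda^{R+1})$.

Now suppose that $|z-w|\leq\min\{U_J,U_{J+1}\}$. Apply this expansion to the real part of $z-w$, starting at the even element of $\{J,J+1\}$, and to the imaginary part, starting at the odd element. Put $h_j=(-1)^{\lfloor j/2\rfloor}g_j$ for $j\geq J$ and $h_j=0$ for $j<J$. Then~\eqref{eq:digits} differs from $z$ by $O(\lambda^{R+1})$. As $U_j\asymp\lambda^j$, this proves~(ii).
\end{proof}

\begin{thm}\label{thm:explicit}
Let $R$ and $J$ be integers.
\begin{enumerate}[(i)]
\item If $R\geq3$ and $k\geq R(R+1)+5$, then $\rho(k,N)=O(N^{-(R+1)/3})$.
\item If $R>J\geq3$ and $k\geq R(R+1)+9J^2$, then $\rho(k,N)=O(N^{-(R+1)J/(J+2)})$.
\end{enumerate}
The same bounds hold for $f(k,N)$.
\end{thm}
\begin{proof}
By a \emph{block} we mean an application of Lem.~\ref{lem:block}, and its \emph{size} is the number $s$ in that lemma. For~(i) we use one block, with parameters $(R,1)$. For~(ii) we use two blocks, with parameters $(3J-1,1)$ and $(R,J)$, in this order. Let $s_l$ be the size of block $l$, let $S=\sum_ls_l$, and put $m=k-S$. In case~(i) we have $m\geq2$. In case~(ii) we have $S=R(R+1)+9J^2-3J+6$, and so $m\geq3J-6\geq3$.

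Let $|z|\leq k-1$, and let $N$ be large. Choose an $N$-th root of unity $\omega$ with $\bigl|z-|z|\omega\bigr|\leq\pi k/N$. There is an integer $n\equiv S\pmod 2$ with
\[
|n|\leq S\qquad\text{and}\qquad\bigl||z|-n\bigr|\leq m-1.
\]
Indeed, if $|z|\leq S$ we can take $n$ within distance $1$ of $|z|$, and otherwise we take $n=S$. Write $n=\sum_ln_l$ with odd integers $n_l$ such that $|n_l|\leq s_l$. Let $w_l$ be the centre that Lem.~\ref{lem:block} provides for block $l$ with the data $\omega$ and $n_l$. By part~(i) of that lemma, the number
\[
z'=z-\sum_lw_l
\]
satisfies $|z'|\leq m-1+O(N^{-1/3})\leq m$.

For $m\geq2$, every complex number of modulus at most $m$ is a sum of $m$ complex numbers of modulus one. This is clear for $m=2$, and it follows in general by induction on subtracting a unit vector in the direction of the given number. We write $z'$ in this way and replace each term by a nearest $N$-th root of unity. This gives $\sigma_0\in\Sigma_m(N)$ with
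\[
\delta_0:=z'-\sigma_0=O(N^{-1}).
\]

The disc of the first block has radius $c'N^{-2/3}$, so it contains $w_1+\delta_0$ for large $N$. Hence there is $\sigma_1\in\Sigma_{s_1}(N)$ such that
\[
\delta_1:=w_1+\delta_0-\sigma_1
\]
is $O(N^{-(R+1)/3})$ in case~(i) and $O(N^{-J})$ in case~(ii). In case~(i) we have $z-(\sigma_0+\sigma_1)=\delta_1$ and $\sigma_0+\sigma_1\in\Sigma_k(N)$, as required.

In case~(ii) the disc of the second block has radius $\asymp N^{-J(J+1)/(J+2)}$. Since $J(J+1)/(J+2)<J$, it contains $w_2+\delta_1$ for large $N$. Hence there is $\sigma_2\in\Sigma_{s_2}(N)$ with
\[
z-(\sigma_0+\sigma_1+\sigma_2)=w_2+\delta_1-\sigma_2=O\bigl(N^{-(R+1)J/(J+2)}\bigr),
\]
and $\sigma_0+\sigma_1+\sigma_2\in\Sigma_k(N)$.

All estimates are uniform in $z$, which proves the bounds on $\rho(k,N)$. Those on $f(k,N)$ follow from Lem.~\ref{lem:frho}.
\end{proof}

For $47\leq k\leq215$, part~(i) with $R=6$ gives the exponent $7/3$, whereas~\eqref{eq:known} gives $2$. For $k\geq216$, part~(i) gives an exponent greater than $(\sqrt{k-5}-1)/3$, which exceeds $\log k/\log6$. For large $k$ part~(ii) is stronger.

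\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\geq2$, both $\rho(k,N)$ and $f(k,N)$ are
\[
O\bigl(N^{-\sqrt{k}+Ck^{1/6}}\bigr)
\]
as $N\to\infty$ through all positive integers.
\end{thm}
\begin{proof}
Both quantities are at most $2k$, so by enlarging $C$ we may assume that $k$ is large. Set $J=\lceil k^{1/3}\rceil$, and let $R$ be the largest integer with $R(R+1)\leq k-9J^2$. Then $R=\sqrt{k}+O(k^{1/6})$, and in particular $R>J\geq3$. Thm.~\ref{thm:explicit}(ii) applies with the exponent
\[
\frac{(R+1)J}{J+2}=R+1-\frac{2(R+1)}{J+2}=\sqrt{k}+O(k^{1/6}).\qedhere
\]
\end{proof}

\section{Remarks and consequences}\label{sect:consequences}
In~\cite{konyaginlev} and~\cite{cheng} the terms of a sum are required to be distinct. The bound on $f(k,N)$ survives this restriction. Below, $C$ is the constant from Thm.~\ref{thm:main}.

\begin{cor}\label{cor:distinct}
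For every sufficiently large $k$ and all large $N$ there is a set $A\subseteq\mathbb{Z}/N\mathbb{Z}$ with exactly $k$ elements such that
\[
0<\Bigl|\sum_{a\in A}e(a/N)\Bigr|=O\bigl(N^{-\sqrt{k}+Ck^{1/6}}\bigr).
\]
\end{cor}
\begin{proof}
Take $R$ and $J$ as in the proof of Thm.~\ref{thm:main}. We follow the proof of Thm.~\ref{thm:explicit}(ii) for a target $z=o(1)$, with $\omega=1$, $n_1=1$ and $n_2=-1$. We replace the second block, including its centre, by its complex conjugate. By Lem.~\ref{lem:block}(iii), the terms of $\sigma_1$ then have the form $\pm e(\theta)$ with $\theta>0$, those of $\sigma_2$ have this form with $\theta<0$, and $\theta=o(1)$ in both cases. So these $S$ terms are distinct and lie within $o(1)$ of $\pm1$.

We now have $z'=o(1)$ and $m\geq3$. Fix a regular $m$-gon inscribed in the unit circle that has no vertex at $\pm1$. Its vertices sum to zero, and the tangents at two adjacent vertices are not parallel. By the inverse function theorem we can move these two vertices along the circle by $o(1)$ so that the sum becomes $z'$. Rounding to $N$-th roots of unity gives $\sigma_0$. For large $N$ its terms are distinct and bounded away from $\pm1$.

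Thus $z$ lies within $\delta=C_3N^{-(R+1)J/(J+2)}$ of a sum of $k$ distinct $N$-th roots of unity, where $C_3>0$ depends only on $k$. Taking $z=2\delta$ gives a sum whose modulus lies between $\delta$ and $3\delta$.
\end{proof}

The bound on $\rho(k,N)$ also controls the gaps in the spectrum of a discrete torus.

\begin{cor}\label{cor:torus}
Let $k\geq2$ and $N\geq3$. Every point of $[-2k+2,2k-2]$ lies within $O(N^{-\sqrt{k}+Ck^{1/6}})$ of an adjacency eigenvalue of the Cartesian product of $k$ cycles of length $N$.
\end{cor}
\begin{proof}
The eigenvalues are the numbers $2\operatorname{Re}\sigma$ with $\sigma\in\Sigma_k(N)$. Apply Thm.~\ref{thm:main} to real $z$.
\end{proof}

\begin{rema}
We have not determined the true order of the exponents. By Thm.~\ref{thm:lower} and Thm.~\ref{thm:main}, the best exponent for $\rho(k,N)$ lies between $(1-o(1))\sqrt{k}$ and $k/2$. For $f(k,N)$ with $k$ and $N$ both even, Myerson's exponent $k/4$ remains better than ours. We expect that an exponent linear in $k$ holds for all $N$, but our method cannot give it. The box in Lem.~\ref{lem:box} has $\asymp H^{R(R+1)/2}$ points, while $s$ variables produce at most $H^s$ vectors. Any version of that lemma therefore needs $s\geq R(R+1)/2$, and so $R=O(\sqrt{k})$.
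\end{rema}

\end{document}
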